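# Invasion speed of a reaction-chemotaxis-diffusion system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benguria, Depassier and Méndez found a variational principle for the minimal speed of fronts of $u_t+\mu\phi(u)u_x=u_{xx}+f(u)$. Their motivating chemotaxis model, $\rho_t=(\rho_x+\chi\rho w_x)_x+f(\rho)$, $w_t=\rho$, takes this form only along traveling waves. We obtain upper and lower bounds on the speed of every compactly supported solution of the full system. If $f(\rho)\le f'(0)\rho-\chi\rho^2/2$, all these solutions spread at the linear speed $2\sqrt{f'(0)}$. In the exactly solvable case $f=\rho(1-\rho)$, the largest invasion speed equals the minimal wave speed for every $\chi$. It is $2$ for $\chi\le2$ and $\chi/\sqrt{\chi-1}$ for $\chi>2$. In the second range the explicit minimal front is shown to be nonlinearly stable.

## I. Introduction

The minimal speed of the fronts of $u_t=u_{xx}+f(u)$ matters because localized disturbances travel at that speed [1]. It can be computed from minimax [2] or integral [3] variational principles. For $u_t+\mu\phi(u)u_x=u_{xx}+f(u)$, Benguria, Depassier and Méndez [4] showed that it equals the supremum of

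$$
\mathcal E(g)=\frac{\int_0^1\big(2\sqrt{-fgg'}+\mu\phi g\big)\,du}{\int_0^1 g\,du}\tag{1}
$$

over positive decreasing $g$ with $g(1)=0$. They deduced that it is the linear value $c_L=2\sqrt{f'(0)}$ if $f''/\sqrt{f'(0)}+\mu\phi'<0$. Other estimates are found in [5]. For $\phi=u$ and $f=u(1-u)$, convergence of steep data to the minimal front was proved by An, Henderson and Ryzhik [6]. All this work concerns a scalar equation, for which the comparison principle holds.

The model that motivates [4] is a system. Cells of density $\rho$ climb the gradient of an immobile chemical $s$, which they consume according to $s_t=-k\rho$. Let $s_\infty$ be the undisturbed level and $w=(s_\infty-s)/k$. After rescaling,

$$
\rho_t=(\rho_x+\chi\rho w_x)_x+f(\rho),\qquad w_t=\rho,\qquad \chi>0. \tag{2}
$$

On a wave of speed $c$ one has $w_x=-\rho/c$, which gives the scalar equation with $\phi=u$ and $\mu=2\chi/c$. For other solutions this reduction fails, and no comparison principle is known. The results above therefore do not say how fast solutions of (2) spread.

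System (2) is also the Keller–Segel model with logarithmic sensitivity, if $s$ is read as the logarithm of the concentration. Li and Wang [7] constructed its logistic waves, showed that they are linearly unstable in unweighted Sobolev spaces, and observed numerically that rapidly decaying data approach a wave. Related waves are studied in [8], and solutions with a positive background density in [9]. For a diffusing consumed attractant, Hassan, Shen and Zhang [10] proved that the speed is finite and at least linear. They found a threshold for acceleration numerically and left its proof open. We know of no earlier determination of an invasion speed for (2).

We assume that $f$ is smooth on $[0,\infty)$, with

$$
f(0)=f(1)=0,\qquad f'(0)>0>f'(1),\qquad (1-\rho)f(\rho)>0\quad(\rho\ne0,1),
$$

and that $-f/\rho^2$ lies between two positive constants for $\rho\ge2$. The data $\rho_0\not\equiv0$ and $w_0$ are smooth, nonnegative and compactly supported, of any size. We measure the invasion by the mean speed

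$$
\bar c(t)=\frac1{t^2}\int w(t,x)\,dx ,
$$

which equals $c$ if $\rho$ is the indicator function of $|x|<ct$ and $w_0=0$. We will prove the following.

**(a)** Every solution satisfies $\limsup\bar c(t)\le c_U$, and $\int_{|x|>ct}\rho\,dx\to0$ for each $c>c_U$, where

$$
c_U^2=\inf_{0<\alpha<1}\frac{\Lambda(\alpha)}{\alpha(1-\alpha)},\qquad \Lambda(\alpha)=\sup_{\rho>0}\Big[\frac{f(\rho)}\rho+\alpha\chi\rho\Big]. \tag{3}
$$

**(b)** Every solution satisfies $\liminf\bar c(t)\ge\max(c_L,c_E)$, where

$$
c_E=\frac{K+\sqrt{K^2+2\chi}}2,\qquad K=2\int_0^1\sqrt{\frac{f(u)\ln(1/u)}u}\,du. \tag{4}
$$

The number $c_E$ solves $c=\mathcal E(-\ln u)$ with $\phi=u$ and $\mu=2\chi/c$.

**(c)** If $f(\rho)\le f'(0)\rho-\chi\rho^2/2$ for all $\rho\ge0$, every solution satisfies

$$
\sup_x\big|w(t,x)-(t-|x|/c_L)_+\big|=o(t). \tag{5}
$$

For the waves of (2), the criterion of [4] reads $f''+\chi<0$. When imposed on $[0,\infty)$, it implies the present condition.

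**(d)** Let $f=\rho(1-\rho)$. The minimal wave speed, obtained by setting $\mu=2\chi/c$ in Murray's formula [4,11], is

$$
c_*=\begin{cases}2,&\chi\le2,\\ \chi/\sqrt{\chi-1},&\chi>2.\end{cases}\tag{6}
$$

For every $\chi$, the maximum of $\limsup\bar c(t)$ over all data equals $c_*$. All solutions spread at speed $2$ if and only if $\chi\le2$. For $\chi>2$ the minimal front attracts the compactly supported data described in Section III. For $\chi\ge5/2$ every solution has $\liminf\bar c(t)>2$.

We do not prove that *every* solution reaches $c_*$ when $\chi>2$. For general data in that range we obtain only the bounds $\max(2,c_E)$ and $c_*$.

The $L^p$ functional and the entropy used below are of the type introduced for global existence by Corrias, Perthame and Zaag [12]. A related weighted $L^2$ functional appears in [6]. Our key observation is that, with an exponential weight and $p=\chi/(\chi-1)$, the $L^p$ estimate is an equality on the pushed front.

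## II. Speed of localized solutions

We use the variables

$$
\Theta=\chi w,\qquad Y=\Theta_x,\qquad F=\rho_x+\rho Y,\qquad z=\rho e^{\Theta},
$$

for which

$$
\rho_t=F_x+f,\qquad \Theta_t=\chi\rho,\qquad Y_t=\chi\rho_x,\qquad F/\rho=z_x/z .
$$

The Appendix shows that the solution is global and smooth, that $\rho>0$ for $t>0$, and that its decay in $x$ justifies all integrations by parts.

### A. Upper bound

Choose $\alpha$ with $\Lambda=\Lambda(\alpha)<\infty$, which holds at least for small $\alpha$. Put $p=1/(1-\alpha)$, $U=F/\rho$ and

$$
\Phi=(\rho e^{\alpha\Theta})^p=z^{p-1}\rho\ \ge\ \rho^p .
$$

Differentiation gives

$$
\Phi_t=(pU\Phi)_x-p(p-1)U^2\Phi+p\Big(\frac f\rho+\alpha\chi\rho\Big)\Phi. \tag{7}
$$

The chemical gradient enters only through $U$. We multiply by $e^{\pm ax}$, integrate, and maximize over $U$:

$$
\frac d{dt}\int e^{\pm ax}\Phi\le\Big(\frac{a^2}{4\alpha}+\frac{\Lambda}{1-\alpha}\Big)\int e^{\pm ax}\Phi .
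$$

For $a=2\sqrt{\alpha\Lambda/(1-\alpha)}$ the rate equals $ac_\alpha$, where $c_\alpha^2=\Lambda/[\alpha(1-\alpha)]$. Hence

$$
\int e^{a|x|}\rho^p\,dx\le 2e^{ac_\alpha t}\int e^{a|x|}\Phi(0,x)\,dx. \tag{8}
$$

By Hölder's inequality, the mass in $|x|>ct$ decays exponentially for every $c>c_\alpha$.

### B. Entropy balance

Define

$$
\sigma=\rho\ln\rho-\rho+\frac{Y^2}{2\chi},\qquad \beta=-f\ln\rho\ge0,\qquad D=\frac{\rho_x^2}\rho+\beta,\qquad \mathcal D(t)=\int D\,dx .
$$

The terms $Y\rho_x$ cancel in $\sigma_t$, leaving

$$
\sigma_t=(F\ln\rho)_x-D. \tag{9}
$$

We will often use $D\ge2\sqrt{\beta/\rho}\,|\rho_x|$ and the following consequences of the hypotheses on $f$. For any fixed $\rho_*>0$,

$$
\begin{aligned}
&\rho-\rho\ln\rho\le C\beta\quad(\rho\le\tfrac34),\qquad (\rho-1)^2\le C\beta\quad(\rho\ge\rho_*),\\
&\rho^2\ln^2\rho\le C\beta\ln(2+\rho),\qquad \rho\ln^2\rho\le C(\rho^{1/2}+\beta).
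\end{aligned}\tag{10}
$$

Section III requires some uniformity in the data. Suppose that, with $L\ge2$,

$$
\operatorname{supp}\rho_0\cup\operatorname{supp}w_0\subset[-BL,BL],\qquad \rho_0+|\rho_0'|+|w_0'|\le B, \tag{11}
$$

and write $T=L+t$. In (12) and (13) the constants $C$ and $n$ depend only on $B$, $\chi$ and $f$.

The right side of (8) is at most $e^{CT}$. Thus $\int_{|x|>RT}(\rho+\rho^{1/2})\le C$ for a suitable constant $R$. Since $\rho-\rho\ln\rho\le\min(1,C\rho^{1/2})$, integration of (9) gives

$$
\int(\rho+\rho^{1/2}+Y^2)\,dx+\int_0^t\mathcal D\le CT. \tag{12}
$$

In the Appendix we deduce

$$
\|\rho\|_\infty\le CT^2,\qquad \|\rho_x\|_2+\|F\|_2\le CT^n. \tag{13}
$$

By (10) and (12), the integral of $(\rho-1)_+$ over any region of area $O(\tau^2)$ contained in $0<t<\tau$ is $O(\tau^{3/2})$. Together with (8), this proves (a).

### C. Lower bounds

Here the data are fixed, $\tau$ is large, and $0\le t\le\tau$.

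*The gradient is small where the density is low.* Let $Q=\int_0^tF\ln\rho\,dt'$. By (9),

$$
Q_x=\sigma-\sigma|_{t=0}+\int_0^tD\,dt'\ \ge-C. \tag{14}
$$

The Cauchy–Schwarz inequality with (10), (12) and (13) gives

$$
\int|Q|\,dx\le\iint\big(|\rho_x\ln\rho|+|Y|\,\rho|\ln\rho|\big)\le C\tau^{3/2}\sqrt{\ln\tau}\le C\tau^{5/3}.
$$

The one-sided bound (14) implies $\sup|Q|^2\le C\int|Q|$, so $\sup|Q|\le C\tau^{5/6}$.

Let $0\le\psi(\rho)\le1$ be smooth, equal to $1$ for $\rho\le1/2$ and to $0$ for $\rho\ge3/4$. Multiply the identity in (14) by $\psi(\rho)$ and integrate by parts. Since $|\psi'(\rho)\rho_x|\le CD$ and $\psi\,(\rho-\rho\ln\rho)\le C\beta$, we obtain

$$
\int_{\rho\le1/2}Y^2\,dx\le C\big(1+\tau^{5/6}\mathcal D(t)\big). \tag{15}
$$

The integral of the right side over $0<t<\tau$ is $O(\tau^{11/6})$.

*A long populated interval appears.* Let $M=\int\rho$ and $N=\max\rho$. If $N<1/2$, then $M'\ge\kappa_0M$ for some $\kappa_0>0$. Otherwise

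$$
\mathcal D\ge2\int_0^N\sqrt{\beta/\rho}\,d\rho\ge N/C\qquad\text{and}\qquad M'\ge-CNM .
$$

In both cases $(\ln M)'\ge\kappa_0-C\mathcal D$. As $M$ grows at most linearly, $\int_0^S\mathcal D\ge S/C$ for large $S$.

By (12) there is a time $t_0\in[S,2S]$ with $\mathcal D(t_0)\le C$. At that time (9) gives $\int(\rho-\rho\ln\rho)\ge S/C$. By (10), the set $\{\rho>3/4\}$ then has measure at least $S/C$. It meets at most $C\mathcal D(t_0)$ components of $\{\rho>1/2\}$. Therefore $\rho(t_0,\cdot)\ge1/2$ on an interval of length $S/C$, which lies in $|x|\le CS$ by (8).

*Populated intervals persist along slow rays.* Fix $\ell>0$ and $|v|<c_L$. Suppose that $\rho(t_0,\cdot)\ge1/2$ on an interval $I$ of length $\ell\tau$, and let $I'$ be its middle half. We claim that

$$
\int_{t_0}^\tau\int_{I'+v(t-t_0)}|\rho-1|\,dx\,dt=o(\tau^2). \tag{16}
$$

We use an integral version of the logarithmic transformation of [13]. Let $\varphi(x-v(t-t_0))$ be a cutoff that is initially supported in $I$ and equal to $1$ on $I'$, with $\partial_x^i\varphi=O(\tau^{-i})$. Put $q=1/\tau$ and $r=\ln\rho$. By (13), $\rho^q\le1+o(1)$. A direct computation gives

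$$
\begin{aligned}
\tau\frac d{dt}\int\varphi\rho^q={}&\int\varphi\rho^q\Big[(1-q)r_x(r_x+Y)+vr_x+\frac f\rho\Big]\\
&+\int\rho^q(\tau\varphi_{xx}-\varphi_xY).
\end{aligned}
$$

The last integral is $O(1)$ by (12).

Choose $\rho_*\le1/2$ so that $f/\rho-v^2/4$ has a positive lower bound on $(0,\rho_*]$. Where $\rho\le\rho_*$, completing the square shows that the bracket is at least $\kappa_1-CY^2$, with $\kappa_1>0$. Where $\rho>\rho_*$, it is at least $-C\sqrt D\,(1+|Y|)$. By (12) and (15), both error terms have space-time integral $o(\tau^2)$ on the support of $\varphi$.

At time $t_0$ we have $\rho^q\ge2^{-q}$ on $I$. Hence

$$
\int\varphi\rho^q\,dx\ \ge\ \int\varphi\,dx+\frac{\kappa_1}\tau\int_{t_0}^t\!\int_{\rho\le\rho_*}\varphi\rho^q-o(\tau).
$$

Since $\rho^q\le1+o(1)$, it follows that both $\iint\varphi|1-\rho^q|$ and $\iint_{\rho\le\rho_*}\varphi\rho^q$ are $o(\tau^2)$. So is $\iint_{\rho\le\rho_*}\varphi$. On the remaining set $|\rho-1|\le C\sqrt D$, and (16) follows.

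*The linear speed.* Take the populated interval found above with $S=\varepsilon\tau$. Finitely many of the strips in (16) cover the cone $|x|<c_Lt$, $t<\tau$, apart from a set of area $O(\varepsilon\tau^2)$. Letting $\varepsilon\to0$, we find

$$
\int_0^\tau\int_{|x|<c_Lt}|\rho-1|\,dx\,dt=o(\tau^2). \tag{17}
$$

In particular $\liminf\bar c\ge c_L$.

By (12), $|w(t,x)-w(t,x')|\le C\sqrt{t|x-x'|}$ for $t\ge1$. Average $w=w_0+\int_0^t\rho$ over intervals of length $\varepsilon t$, use (8) and (17), and let $\varepsilon\to0$. This gives, uniformly in $x$,

$$
(t-|x|/c_L)_+-o(t)\ \le\ w(t,x)\ \le\ (t-|x|/c_U)_++o(t). \tag{18}
$$

Under the condition in (c), $\Lambda(1/2)=f'(0)$. Then $c_U=c_L$, and (5) is proved.

*The bound $c_E$.* By (17), for each $\varepsilon>0$ we have $N\ge1-\varepsilon$ outside a set of times of density zero. At those times the profile rises to $1-\varepsilon$ and falls again, so $\mathcal D\ge4\int_0^{1-\varepsilon}\sqrt{\beta/\rho}\,d\rho$. Thus (9) yields

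$$
\int(\rho-\rho\ln\rho)-\frac1{2\chi}\int Y^2\ \ge\ 2Kt-o(t). \tag{19}
$$

Consider the times at which $\mathcal D(t)\le t^{1/12}$. They have density one by (12). Let $V$ be the measure of $\{\rho>1/2\}$. By (10), the first integral in (19) is at most $V+o(t)$, and $M\ge V-o(t)$.

By (18), $\int_{|x|<2c_Ut}|Y|\ge2\chi t-o(t)$. By (15), the set $\{\rho\le1/2\}$ contributes only $o(t)$ to this integral. Hence $\int Y^2\ge(2\chi t-o(t))^2/V$, and (19) becomes

$$
V-\frac{(2\chi-o(1))\,t^2}V\ \ge\ 2Kt-o(t).
$$

This gives $M\ge(2c_E-o(1))t$. Integration in time completes the proof of (b).

## III. An exactly solvable case

Let $f=\rho(1-\rho)$. Then $\Lambda(\alpha)=1$ for $\alpha\le1/\chi$, and $\Lambda=\infty$ otherwise. The best choice is $\alpha=\min(1/2,1/\chi)$, and it gives $c_U=c_*$. For $\chi\le2$, (5) therefore holds with speed $2$.

The inequality $c_E>2$ is equivalent to $\chi>8-4K$. In the Appendix we show that $K>11/8$, so it holds for $\chi\ge5/2$.

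It remains to show that $c_*$ is attained when $\chi>2$. Put

$$
\lambda=\sqrt{\chi-1},\qquad c=c_*=\lambda+\frac1\lambda=\frac\chi\lambda,\qquad \xi=x-ct .
$$

The minimal front is

$$
\bar\rho=\frac1{1+e^{\lambda\xi}},\qquad \bar w=\frac1\chi\ln(1+e^{-\lambda\xi}),\qquad \bar Y=-\lambda\bar\rho .
$$

Consider data that satisfy (11) and

$$
|\rho_0-\bar\rho|+|\rho_0'-\bar\rho'|+|w_0'-\bar w'|\le B\bar\rho\times\begin{cases}e^{-L},&|x|\le L,\\ 1,&x>L.\end{cases}\tag{20}
$$

Nothing further is assumed for $x<-L$. For large $B$, examples are obtained by truncating the front, and they can be made symmetric about $x=-2L$.

Let $\delta=1/(4\lambda)$. We will show that, for $L\ge L_0(\chi,B)$, there is a number $x_\infty$ such that

$$
\sup_{\xi\ge-\delta t}\Big(|\rho-\bar\rho(\xi-x_\infty)|+|w-\bar w(\xi-x_\infty)|\Big)\to0. \tag{21}
$$

Below, time derivatives are taken at fixed $\xi$, and constants are independent of $L$ and $t$. Write $\tilde\rho=\rho-\bar\rho$ and $\tilde Y=Y-\bar Y$. We work on the maximal time interval on which

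$$
\|\tilde\rho\|_2+\|\tilde Y\|_2+\sup\frac{|\tilde\rho|}{\sqrt{\bar\rho}}\le\varepsilon_0\qquad\text{on }\ \xi\ge-\delta T-1, \tag{22}
$$

where $\varepsilon_0\le1/2$ is small and depends only on $\chi$. By (20), the inequality is strict at $t=0$ for large $L$.

### A. Decay of two defects

Set

$$
E=e^{\xi/\lambda},\qquad m=E\bar\rho,\qquad b=\frac1\lambda-\lambda<0,\qquad \kappa=1-\frac1\chi .
$$

The two quantities

$$
J=E(F+\lambda\rho),\qquad \Xi=\chi\rho+cY=\chi\tilde\rho+c\tilde Y
$$

vanish on every translate of the front. Equation (2) becomes $\Theta_t=\Xi$ and $\rho_t=J_\xi/E-\rho\Xi/\chi$. Differentiating the definitions, we get

$$
\begin{aligned}
J_t&=J_{\xi\xi}+(Y-b)J_\xi-J\Xi/\chi+\kappa E\rho\,\Xi_\xi,\\
\Xi_t&=c\,\Xi_\xi+\chi J_\xi/E-\rho\Xi .
\end{aligned}\tag{23}
$$

Let $\omega(y)$ increase smoothly from $0$ for $y\le-1$ to $1$ for $y\ge0$. A hat denotes multiplication by $\omega(\xi+\delta T)$. Singular weights like $1/m$ were used for waves without growth in [14]. Define

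$$
\mathcal W=\frac12\int\Big(\frac{\hat J^2}m+\frac\kappa\chi E\hat\Xi^2\Big),\qquad 
\mathcal F=\int\Big(\frac{\hat J_\xi^2}m+\frac{E\hat\Xi^2}{2\chi}\Big).
$$

The weight $1/m$ grows exponentially at both ends. Integrating $\hat J_\xi$ from the nearer end and using Young's convolution inequality, we obtain

$$
\|\hat J/\sqrt m\|_2^2+\|\hat J/\sqrt m\|_\infty^2+\mathcal W\le C\mathcal F. \tag{24}
$$

Let $u=\tilde\rho/\bar\rho$. We have $m'/m=b-\bar Y$, $\kappa c=\lambda$ and $u_\xi=J/m-(1+u)\tilde Y$. With these relations the linear coupling terms of (23) cancel in $\mathcal W'$, and

$$
\begin{aligned}
\mathcal W'={}&-\mathcal F-\frac\kappa\chi\int E\rho\hat\Xi^2+\int\frac{\tilde Y\hat J\hat J_\xi-\Xi\hat J^2}m\\
&-\kappa\int u\hat\Xi\hat J_\xi+\kappa\int(1+u)\tilde Y\hat\Xi\hat J+\mathcal R .
\end{aligned}
$$

Here $\mathcal R$ collects the terms in which the cutoff is differentiated. Since $|u|\sqrt{m/E}=|\tilde\rho|/\sqrt{\bar\rho}$, (22) and (24) bound the cubic terms by $C\varepsilon_0\mathcal F$.

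The terms of $\mathcal R$ are supported in a unit strip where $m$ and $E$ are comparable to $e^{-\delta T/\lambda}$. After integrating by parts the one that contains $J_\xi$, (12), (13) and (24) give

$$
|\mathcal R|\le CT^ne^{-\delta T/(2\lambda)}\mathcal F^{1/2}.
$$

For small $\varepsilon_0$ we conclude that $\mathcal W'\le-\mathcal F/2+CT^ne^{-\delta T/\lambda}$. By (20), $\mathcal W(0)\le C(e^{-2L}+e^{bL})$. Therefore

$$
\mathcal W\le Ce^{-2\nu T} \tag{25}
$$

for some $\nu\in(0,1)$ that depends only on $\chi$.

### B. The neighborhood of the front

Let $h$ be a smooth probability density supported in $(-1,1)$. The equation for $\rho_t$ and (25) give

$$
\Big|\frac d{dt}\int h\rho\,d\xi\Big|\le Ce^{-\nu T}. \tag{26}
$$

So at each time there is a point $\xi_0\in[-1,1]$ with $|\tilde\rho(\xi_0)|\le Ce^{-\nu L}$.

The definitions of $J$ and $\Xi$ also give an ordinary differential equation in $\xi$,

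$$
\tilde\rho_\xi+\lambda(1-2\bar\rho-\tilde\rho)\tilde\rho=G,\qquad G=\frac JE-\frac{\rho\Xi}c .
$$

On $\xi\ge-\delta T$ we have $\|G\sqrt{E/\bar\rho}\|_2\le Ce^{-\nu T}$. By (22), the propagator of this equation, taken away from $\xi_0$, decays at rate $\lambda$ to the right and at rate at least $\lambda/2$ to the left. Since $\lambda>c/2$,

$$
|\tilde\rho|\le C\begin{cases}e^{-c\xi/2}\big(|\tilde\rho(\xi_0)|+e^{-\nu T}\big),&\xi\ge0,\\[2pt] e^{\lambda\xi/2}|\tilde\rho(\xi_0)|+e^{-\xi/(2\lambda)}e^{-\nu T},&-\delta T\le\xi\le0.\end{cases}\tag{27}
$$

Recall that $\tilde Y=\Xi/c-\lambda\tilde\rho$, and put $\delta_1=\min(\delta,\nu\lambda)/2$. Then (25) and (27) have two consequences. On $\xi\ge-2\delta_1T$, the norms in (22) are at most $Ce^{-\nu L/2}$. On the strip $-\delta_1T-1\le\xi\le-\delta_1T$, both $\|\rho-1\|_\infty$ and $\|Y+\lambda\|_2$ are exponentially small in $T$.

### C. The wake

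Far behind the front the perturbation is not small, so we use the entropy. Let $H=\rho\ln\rho-\rho+1$ and $\eta=H+(Y+\lambda)^2/(2\chi)$. By (9),

$$
\eta_t=(c\eta+P)_\xi-D,\qquad P=\rho_\xi\ln\rho+(Y+\lambda)\rho\ln\rho-\lambda H .
$$

We have $c\eta-\lambda H\ge\eta/\lambda$ and $\rho\ln^2\rho\le CH\ln(2+\rho)$. Young's inequality, (10) and (13) then give

$$
-\frac{c\eta+P}{\sqrt T}-D\le\Big(-\frac1{\lambda\sqrt T}+\frac{C\ln T}T\Big)\eta .
$$

Let $\varphi=e^{\xi/\sqrt T}[1-\omega(\xi+\delta_1T)]$ and $\mathcal S=\int\varphi\eta$. Derivatives of $\omega$ contribute exponentially small terms to $\mathcal S'$, by Section III B and (13).

The time derivative of the exponential contributes $\int\varphi\eta\,|\xi|/(2T^{3/2})$. Where $|\xi|\le T/\lambda$, the factor $|\xi|/(2T^{3/2})$ is at most $1/(2\lambda\sqrt T)$. The region $|\xi|>T/\lambda$ contributes at most $CT^ne^{-\sqrt T/\lambda}$, by (12) and (13). For large $L$ we obtain

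$$
\mathcal S'\le-\frac{\mathcal S}{4\lambda\sqrt T}+CT^ne^{-\sqrt T/\lambda}.
$$

By (11) and (20), $\mathcal S(0)\le Ce^{-\sqrt L/(2\lambda)}$. Hence $\mathcal S\le Ce^{-\sqrt T/(2\lambda)}$.

On $-\delta T-1\le\xi\le-\delta_1T-1$ this implies $\int\eta\le Ce^{-\sqrt T/(4\lambda)}$. Now use $(\rho-1)^2\le CT^2H$ and interpolate with the bound on $\|\rho_x\|_2$ in (13). On this interval,

$$
\|\rho-1\|_2+\|Y+\lambda\|_2+\|\rho-1\|_\infty\le CT^ne^{-\sqrt T/(16\lambda)}. \tag{28}
$$

There $1-\bar\rho$ is exponentially small in $T$. Together with Section III B, this shows that the left side of (22) is below $\varepsilon_0/2$ when $L$ is large. By continuity, (22) holds for all time.

By (26), $\int h\rho$ converges at the rate $e^{-\nu T}$. Choose $x_\infty$ so that its limit is $\int h\,\bar\rho(\cdot-x_\infty)$. Repeat the argument for (27) with this translate, for which the value at $\xi_0$ is $O(e^{-\nu T})$. Together with (28), this shows that on $\xi\ge-\delta T$ the density converges uniformly and $Y$ converges in $L^1$. Since $\chi w=-\int_\xi^\infty Y$, (21) follows.

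Finally, apply (16) with $v=0$ to the populated intervals that (21) provides just behind the front. This gives (17) in the region $0<x<c_*t$. For symmetric data it follows that $\bar c(t)\to c_*$, and that (5) holds with $c_*$ in place of $c_L$. The proof of (d) is complete.

## IV. Other consumption laws

In deriving (8) we used only $\Theta\ge0$ and $\Theta_t\le\chi\rho$. Consider then

$$
\rho_t=\nabla\cdot(\nabla\rho-\rho\chi_0(s)\nabla s)+f(\rho),\qquad s_t=-k(s)\rho,
$$

in any dimension, with $\chi_0,k\ge0$ and $s\le s_\infty$. Put $\Theta=\int_s^{s_\infty}\chi_0$ and $\chi=\sup k\chi_0$, assumed finite.

Identity (7) becomes an inequality in the same direction. It can be integrated against $e^{a\,\mathbf e\cdot x}$ for any unit vector $\mathbf e$. Thus, as long as the solution remains smooth and rapidly decaying, (3) bounds its speed in every direction. For logistic growth the bound is (6). We claim no lower bound in this generality.

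## V. Summary

We have passed from the traveling waves of the chemotaxis model of [4] to its initial value problem. An exponentially weighted $L^p$ estimate gives a computable upper bound on the invasion speed. The entropy gives two lower bounds, the linear speed and the value of the functional (1) at $g=-\ln u$. The upper and lower bounds coincide under an explicit condition on $f$.

For logistic growth the upper bound is the minimal wave speed, and it is attained for every $\chi$. Chemotaxis can accelerate the invasion exactly when $\chi>2$. Whether all localized data reach $c_*$ in that range remains open.

## Appendix

*Existence and the bounds (13).* In the variables $(z,\Theta)$ the system is semilinear:

$$
z_t=z_{xx}-\Theta_xz_x+z\,(f/\rho+\chi\rho),\qquad \Theta_t=\chi\rho,\qquad \rho=ze^{-\Theta}.
$$

The heat semigroup maps $L^1$ into $H^1$ with norm $O(t^{-3/4})$ for small $t$. A contraction argument therefore gives a unique local solution in $H^1\times H^1$, which continues as long as this norm stays bounded. Higher regularity follows by the usual bootstrap.

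The maximum principle gives $z>0$ for $t>0$. Comparison with $Ce^{A t-a|x|}$, for any $a$ and large $A$, gives decay faster than every exponential on compact time intervals. Derivatives inherit this decay by interpolation. So does $\rho_x^2/\rho$, because for a nonnegative function it is bounded by the local $C^2$ norm. Thus (8) and (12) hold on the interval of existence.

Let $N_*$ be the supremum of $\rho$ up to time $t$. Apply Duhamel's formula over a time step $\theta$, using $f\le C\rho$, (12), and $\|\partial_xe^{t\partial_x^2}\|_{L^2\to L^\infty}\le Ct^{-3/4}$. This gives

$$
N_*\le B+C\theta^{-1/2}T+C(\theta^{1/4}T^{1/2}+\theta)N_* .
$$

Taking $\theta$ to be a small multiple of $T^{-2}$, we get $N_*\le CT^2$.

Next,

$$
\frac12\frac d{dt}\|F\|_2^2=-\int(F_x+f)(F_x-YF)+\chi\int\rho\rho_xF\le CT^n(1+\|F\|_2^2),
$$

where we used $\|F\|_\infty^2\le\|F\|_2\|F_x\|_2$ and $\rho_x=F-\rho Y$. By (12) and the bound on $N_*$, $\int_0^t\|F\|_2^2\le CT^n$. Integration in time now gives (13), with a larger $n$. The $H^1$ norms of $z$ and $\Theta$ are then bounded on bounded time intervals, so the solution is global.

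*The constant $K$ for logistic growth.* Write $1-\sqrt{1-u}=\sum_{i\ge1}a_iu^i$, where $a_i>0$ and $\sum a_i=1$. Termwise integration in (4) gives

$$
K=\sqrt\pi\,\Big(1-\sum_{i\ge1}\frac{a_i}{(i+1)^{3/2}}\Big).
$$

The first nine terms of the sum total less than $0.2167$. The remaining coefficients total $\binom{18}{9}4^{-9}<0.1855$, so their terms contribute less than $0.1855\cdot11^{-3/2}<0.0051$. Hence $K>0.778\sqrt\pi>11/8$.
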